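\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[compact]{titlesec}
\usepackage[bookmarks]{hyperref}
\renewcommand{\paragraph}[1]{\vspace{2pt}\noindent\textbf{#1}. }

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\un}{\mathsf{u}}
\newcommand{\Bool}{\{0,1\}}
\newcommand{\Tri}{\{0,\un,1\}}
\newcommand{\TR}{\mathsf{TR}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\cc}{\mathsf{CC}}
\newcommand{\rcc}{\mathsf{R}}
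\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\title{Composition Theorems for Hazard-free and Monotone Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Karchmer-Raz-Wigderson (KRW) conjecture predicts that formula size multiplies and formula depth adds under block composition. It is open even for monotone formulas, and for their generalization, hazard-free formulas. We prove it in both models for \emph{every} outer function and \emph{every} inner function, provided that a read-once AND-OR gadget with polynomially many inputs is placed between the two. Our size bounds are tight up to a polynomial factor.

Without the gadget, we show that the composition costs the depth of an arbitrary inner function, up to a logarithmic term, plus (1) a constant fraction of the outer depth for almost all monotone outer functions, and (2) an $\Omega(1/\log m)$ fraction of the outer depth for every outer function on $m$ bits in Meir's strong composition game. All bounds come from one theorem that removes the inner function from a formula for the composition.
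\end{abstract}

\bigskip
{\footnotesize\noindent Hazard-free computation, monotone computation, Karchmer-Wigderson games, KRW conjecture, lower bounds}

\section{Introduction}

In this paper we determine, up to a polynomial factor, the hazard-free and the monotone formula size of two arbitrary functions composed through a small fixed gadget.

A De Morgan formula can be evaluated on inputs from $\Tri$, where $\un=\frac12$ stands for an unstable bit, by reading $\wedge$ as minimum, $\vee$ as maximum, and $\neg$ as $1-x$. The formula is \emph{hazard-free} if it outputs a Boolean value whenever all ways of replacing the $\un$'s by Boolean values give the same output. The notion goes back to Huffman \cite{Huf57}. On monotone functions, hazard-free and monotone complexity agree \cite{IKL19}. Ikenmeyer, Komarath and Saurabh \cite{IKS23} characterized hazard-free formula size and depth by a communication game that extends the monotone Karchmer-Wigderson game \cite{KW90} to all Boolean functions. They proposed the model as an intermediate step between monotone and unrestricted formulas.

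The best known program for proving lower bounds with such games concerns composition. For $f:\Bool^m\to\Bool$ and $g:\Bool^n\to\Bool$ let
\[
(f\diamond g)(x_1,\dots,x_m)=f(g(x_1),\dots,g(x_m)),\qquad x_i\in\Bool^n .
\]
Karchmer, Raz and Wigderson \cite{KRW95} conjectured that substituting a formula for $g$ into a formula for $f$ is essentially optimal:
\begin{equation}\label{eq:krw}
\depth(f\diamond g)\approx\depth(f)+\depth(g),\qquad \size(f\diamond g)\approx\size(f)\cdot\size(g).
\end{equation}
This would imply $\mathsf{P}\not\subseteq\mathsf{NC}^1$. It is known for universal relations in place of one or both functions \cite{EIRS01,GMWW17}, and for inner functions such as parity \cite{Has98,DM18,FMT21}.

The conjecture is open even for monotone formulas. It was proved for set cover functions in \cite{KRW95}. De Rezende, Meir, Nordstr\"om, Pitassi and Robere \cite{dRMNPR20} proved it for every outer function and every inner function whose lower bound comes from a lifting theorem, with a constant-factor loss in that lower bound. London Arazi and Shpilka \cite{LS24} stated \eqref{eq:krw} as a conjecture for hazard-free formulas. They proved a version in which the outer function is monotone and both complexities are replaced by rank bounds.

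The monotone conjecture is closely related to the \emph{strong composition} $\KW_f\circledast\KW_g$ of Meir \cite{Mei25}. In this game Alice gets $X\in(f\diamond g)^{-1}(1)$ and Bob gets $Y\in(f\diamond g)^{-1}(0)$, both viewed as $m\times n$ matrices. They must find $(i,j)$ with $g(X_i)\neq g(Y_i)$ and $X_{ij}\neq Y_{ij}$. A lower bound for this game is necessary for \eqref{eq:krw}. Meir showed that for every non-constant $f$ and every $n$ there is \emph{some} $g$ with
\begin{equation}\label{eq:meir}
\cc(\KW_f\circledast\KW_g)\geq\log\size(f)+n-0.96m-O(\log(mn)).
\end{equation}
The case of parity and a random inner function is treated in \cite{CKM24}. Very recently, Chukhin, Kulikov, Mihajlin and Smal \cite{CKMS26} proved that solving one out of many instances of a Karchmer-Wigderson game is almost as hard as solving a single instance. This accounts for the inner term in \eqref{eq:krw} for every $g$, but it does not add an outer term. We are not aware of an earlier theorem, in any of these settings, that adds the complexities of two arbitrary hard functions.

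\subsection{Tight Bounds with a Gadget}

Let $\TR_k(y)=\bigvee_{p=1}^k\bigwedge_{q=1}^k y_{pq}$ be the tribes function on $k^2$ bits. We write $\size^\un$ and $\depth^\un$ for hazard-free formula size and depth, and $\size^+$ and $\depth^+$ for their monotone counterparts. Throughout, $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{thm:gadget}
For all non-constant $f:\Bool^m\to\Bool$ and $g:\Bool^n\to\Bool$ and every even $k\geq 2^{14}m^6$,
\[
\frac{\size^\un(f)\cdot\size^\un(g)}{(kn)^C}\ \leq\ \size^\un(f\diamond\TR_k\diamond g)\ \leq\ k^2\cdot\size^\un(f)\cdot\size^\un(g)
\]
and
\[
\depth^\un(f\diamond\TR_k\diamond g)\ \geq\ \Bigl(1-\frac{2}{\log(4m)}\Bigr)\depth^\un(f)+\depth^\un(g)-C\log(kn).
\]
If $f$ and $g$ are monotone, then the same holds for $\size^+$ and $\depth^+$.
\end{theorem}

For $k=2^{14}m^6$ the gadget has polynomial size and logarithmic depth. So the hazard-free and the monotone KRW conjecture hold for every outer function with the inner function $\TR_k\diamond g$, and for every inner function with the outer function $f\diamond\TR_k$. Nothing is assumed about the reason why $f$ or $g$ is hard. In particular, the theorem can be iterated (Corollary~\ref{cor:iterate}).

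\subsection{Bounds without a Gadget}

Without the gadget we keep the whole inner term and a part of the outer term. Let $\rcc(\KW^+_f)$ be the randomized communication complexity of the monotone game of $f$. Put
\[
\varphi_m(\ell)=\frac{\ell^2}{m\log^2(2+m/\ell)},\qquad \varphi_m(0)=0 .
\]

\begin{theorem}\label{thm:plain}
Let $f$ be a non-constant monotone function on $m\geq2$ bits, and let
\[
\gamma(f)=\max\Bigl\{\frac{\depth(f)}{\log m},\ \frac{\rcc(\KW^+_f)}{\log m},\ \varphi_m(\depth^+(f))\Bigr\}.
\]
Then for every non-constant $g$ on $n$ bits,
\[
\depth^\un(f\diamond g)\geq\depth^\un(g)+c\,\gamma(f)-C\log(mn),\qquad
\size^\un(f\diamond g)\geq\frac{2^{c\,\gamma(f)}\,\size^\un(g)}{(mn)^C}.
\]
\end{theorem}

The three terms serve different outer functions. For slice functions, $\depth(f)\geq\depth^+(f)-O(\log m)$ \cite{Ber82}, so the first term loses only a factor $\log m$. The second term does the same for perfect matching, whose depth lower bound is a reduction from set disjointness \cite{RW92}. The third term is $\Omega(m)$ for almost all monotone functions.

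For strong composition we obtain the conjecture for all functions, up to a logarithmic factor in the outer term.

\begin{theorem}\label{thm:strong}
For all non-constant $f$ on $m\geq2$ bits and $g$ on $n$ bits,
\[
\cc(\KW_f\circledast\KW_g)\ \geq\ \depth(g)+c\cdot\max\Bigl\{\frac{\depth(f)}{\log m},\ \varphi_m(\depth(f))\Bigr\}-C\log(mn).
\]
\end{theorem}

Unlike \eqref{eq:meir}, this holds for every $g$. It adds an outer term as soon as $\depth(f)\gg\log m\cdot\log(mn)$, whereas \eqref{eq:meir} requires $\log\size(f)>0.96m$. For the hardest $f$, both bounds add $\Omega(m)$, and we do not try to match Meir's constant.

\subsection{Method and Limits}

We cut a formula for the composition into pieces that are slightly too small to compute $g$. On a hard-core distribution, such a piece cannot tell the $1$-inputs of $g$ from its $0$-inputs. Hard cores are due to Impagliazzo, with a minimax proof by Nisan \cite{Imp95}. They are combined with hybrid arguments for composition problems in \cite{CKMS26}. We use a hybrid argument with \emph{multiplicative} error, which stays meaningful for exponentially unlikely events. A union bound over the pieces then removes $g$ altogether. What remains of each piece is a pair of sets with a simple probabilistic structure, which we call a \emph{certified pair} (Theorem~\ref{thm:decomp}). In Section~\ref{sec:gadget} we show that the gadget collapses certified pairs to constant expected size. In Section~\ref{sec:plain} we bound their complexity directly.

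We do not prove \eqref{eq:krw} in full without the gadget. We also obtain no lower bound for unrestricted formulas, because our hard inputs contain rows that are entirely unstable. Since we lose polynomial factors, the theorems are informative only for functions of large complexity.

\section{Preliminaries}

\paragraph{Formulas}
Formulas have $\wedge$ and $\vee$ gates of fan-in two, and their leaves are literals or constants. The size is the number of leaves. A formula is monotone if it has no negated variable. Every (monotone) formula of size $s$ is equivalent to a (monotone) formula of depth $O(\log 2s)$ \cite{Spi71,Weg83}. Every threshold function on $t$ bits has a monotone formula of depth $O(\log t)$ \cite{AKS83,Val84}. Logarithms are binary, and we write $\bot=0^n$ and $\top=1^n$.

\paragraph{Pairs}
A \emph{pair} on $m$ variables is $\cP=(A,B)$ with $A,B\subseteq\Bool^m$ and $a\not\leq b$ for all $a\in A$, $b\in B$. It is \emph{nontrivial} if both sets are nonempty. A formula \emph{separates} $\cP$ if it is $1$ on $A$ and $0$ on $B$. We define $\size(\cP)$, $\depth(\cP)$, $\size^+(\cP)$ and $\depth^+(\cP)$ by minimizing over separating formulas or separating monotone formulas. The monotone DNF of $A$ gives $\size^+(\cP)\leq m2^m$ and $\depth^+(\cP)\leq m+\lceil\log m\rceil$.

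\paragraph{Communication}
In the game of $\cP$, Alice gets $a\in A$, Bob gets $b\in B$, and they must find $i$ with $a_i=1$ and $b_i=0$. Deterministic protocols for this game and monotone formulas separating $\cP$ translate into each other with the same tree \cite{KW90}. We write $\rcc(\cP)$ for the randomized complexity of the game with error $1/3$. For monotone $f$, the game $\KW^+_f$ is the game of $(f^{-1}(1),f^{-1}(0))$.

\paragraph{Implicants and Implicates}
A string $\alpha\in\Tri^n$ is an \emph{implicant} of $g$ if $g=1$ on all Boolean strings obtained by filling in its $\un$'s. It is an \emph{implicate} if $g=0$ on all of them. Define $\alpha^-,\alpha^+\in\Bool^{[n]\times\Bool}$ by
\[
\alpha^-_{(j,e)}=1\iff\alpha_j=e,\qquad \alpha^+_{(j,e)}=0\iff\alpha_j=1-e .
\]
For the all-$\un$ string these are the all-zero and the all-one vector. Regard a formula $F$ as a monotone formula $F^*$ in its $2n$ literals. Then $F(\alpha)=1$ iff $F^*(\alpha^-)=1$, and $F(\alpha)=0$ iff $F^*(\alpha^+)=0$. Hence $F$ is a hazard-free formula for $g$ iff $F^*$ separates
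\[
\cH(g)=\bigl(\{\alpha^-:\alpha\text{ is an implicant of }g\},\ \{\beta^+:\beta\text{ is an implicate of }g\}\bigr).
\]
This is the hazard-free game of \cite{IKS23} in the language of pairs. We have $\size^+(\cH(g))=\size^+(\cH(\neg g))=\size^\un(g)$, and the same for depth. Let $\cB(g)$ be the part of $\cH(g)$ that comes from Boolean strings. Then $\depth^+(\cB(g))=\depth(\cB(g))=\depth(g)$.

\paragraph{Concentration}
We use McDiarmid's inequality \cite{McD89}. Let $\phi$ be a function of $t$ independent random variables that changes by at most $\delta$ when one of them changes. Then each of the events $\phi\geq\E\phi+\lambda$ and $\phi\leq\E\phi-\lambda$ has probability at most $\exp(-2\lambda^2/(t\delta^2))$. The following consequence is standard.

\begin{lemma}\label{lem:amplify}
Let $\cP=(A,B)$ be a pair on $m\geq2$ variables and $\delta>0$. Let $h$ be a random formula with $\E h(a)-\E h(b)\geq\delta$ for all $a\in A$, $b\in B$. If $h$ always has size at most $s$, then $\size(\cP)\leq(m/\delta)^{O(1)}s$. If $h$ always has depth at most $d$, then $\depth(\cP)\leq d+O(\log(m/\delta))$. If $h$ is always monotone, then these bounds hold for $\size^+$ and $\depth^+$.
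\end{lemma}
\begin{proof}
Take $\lceil4m/\delta^2\rceil$ independent samples of $h$. On a fixed input, their average deviates from its mean by $\delta/2$ or more with probability at most $2e^{-2m}$. For some choice of samples this happens on none of the $2^m$ inputs. A threshold of these samples separates $\cP$.
\end{proof}

\section{Compositions as Pairs}

The three settings of our theorems are instances of a single operation.

\begin{definition}\label{def:comp}
Let $\cP=(A,B)$ be a pair on $m$ variables, and let $\cG_i=(A_i,B_i)$, $i\in[m]$, be pairs on $n$ variables. The pair $\cP\diamond(\cG_i)$ consists of the following $m\times n$ matrices.
\begin{compactitem}
\item Its first set contains $X$ if for some $a\in A$ we have $X_i\in A_i$ when $a_i=1$, and $X_i=\bot$ when $a_i=0$.
\item Its second set contains $Y$ if for some $b\in B$ we have $Y_i\in B_i$ when $b_i=0$, and $Y_i=\top$ when $b_i=1$.
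\end{compactitem}
If all $\cG_i$ are equal to $\cG$, we write $\cP\diamond\cG$.
\end{definition}

The \emph{grid pair} $\cR_\kappa$ has the variables $[\kappa]\times[\kappa]$. Its first set consists of the indicator vectors of the rows. Its second set consists of the complements of the indicator vectors of the columns.

\begin{lemma}\label{lem:embed}
Let $f$ and $g$ be non-constant. In each case below we obtain a monotone formula that separates the stated pair, with no increase in size or depth.
\begin{compactenum}
\item[(a)] If $f$ is monotone, a hazard-free formula for $f\diamond g$ gives one for $(f^{-1}(1),f^{-1}(0))\diamond\cH(g)$.
\item[(b)] A hazard-free formula for $f\diamond\TR_{2\kappa}\diamond g$ gives one for $(\cH(f)\diamond\cR_\kappa)\diamond(\cG_v)$, where each $\cG_v$ is $\cH(g)$ or $\cH(\neg g)$.
\item[(c)] A protocol for $\KW_f\circledast\KW_g$ gives one for $\cB(f)\diamond(\cG_v)$, where each $\cG_v$ is $\cB(g)$ or $\cB(\neg g)$.
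\end{compactenum}
\end{lemma}
\begin{proof}
(a) Let $f(a)=1$. A matrix with implicants of $g$ in the rows where $a_i=1$, and with all-$\un$ rows elsewhere, is an implicant of $f\diamond g$, because $f$ is monotone. The same holds for implicates. So $F^*$ separates the pair.

(b) The formula $F$ has a block of $n$ variables for each $(i,p,q)\in[m]\times[2\kappa]\times[2\kappa]$. The pair $\cH(f)\diamond\cR_\kappa$ has a grid for each $(i,e)\in[m]\times\Bool$. We identify cell $(p,q)$ of grid $(i,1)$ with the block $(i,p,\kappa+q)$ and give it the inner pair $\cH(g)$. We identify cell $(p,q)$ of grid $(i,0)$ with the block $(i,\kappa+q,p)$ and give it the inner pair $\cH(\neg g)$. Two quadrants remain for each $i$. In $F^*$ we set all literals of the blocks with $p,q\leq\kappa$ (upper left) to $1$, and all literals of the blocks with $p,q>\kappa$ (lower right) to $0$.

An element of the first set comes from an implicant $\alpha$ of $f$. If $\alpha_i=1$, it places implicants of $g$ in the right half of some row $p\leq\kappa$ of the $i$th tribes function. If $\alpha_i=0$, it places implicates of $g$ in the lower half of some column $p\leq\kappa$. Complete this row or column inside the upper left quadrant with $1$-inputs or $0$-inputs of $g$, respectively, and make all other blocks all-$\un$. The resulting input $\xi$ forces the $i$th tribes function to $\alpha_i$ whenever $\alpha_i\neq\un$. So $\xi$ is an implicant and $F^*(\xi^-)=1$. The vector $\xi^-$ vanishes on the lower right quadrants, so it lies below the input that the restricted formula sees. Hence the restricted formula accepts.

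An element of the second set comes from an implicate $\beta$ of $f$. If $\beta_i=0$, it places implicates of $g$ in the upper half of some column $\kappa+q$. If $\beta_i=1$, it places implicants of $g$ in the left half of some row $\kappa+q$. We complete these inside the lower right quadrant and obtain an implicate $\xi$ that is all-$\un$ on the upper left quadrants. Then $\xi^+$ lies above the input that the restricted formula sees, and $F^*(\xi^+)=0$.

(c) Give the coordinate $(i,1)$ the inner pair $\cB(g)$ and the coordinate $(i,0)$ the inner pair $\cB(\neg g)$. Alice's input then encodes $a\in f^{-1}(1)$ and rows $X_i$ with $g(X_i)=a_i$. Bob's input encodes $b\in f^{-1}(0)$ and rows $Y_i$ with $g(Y_i)=b_i$. They run the protocol and get $(i,j)$ with $a_i\neq b_i$ and $X_{ij}\neq Y_{ij}$. The inputs reaching a leaf form a rectangle, so $a_i$ and $X_{ij}$ are constant on it. The leaf can therefore output the variable $((i,a_i),(j,X_{ij}))$, which is $1$ for Alice and $0$ for Bob.
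\end{proof}

\section{Certified Pairs and Decompositions}

We now describe what is left of a formula after the inner function has been removed.

\begin{definition}\label{def:cert}
Let $\eta>0$. A pair $(A,B)$ on $m$ variables is \emph{$\eta$-certified} if there are a product $\Omega=\Omega_1\times\dots\times\Omega_m$ of finite probability spaces and an event $K\subseteq\Omega$ with the following properties.
\begin{compactitem}
\item For each $a\in A$ there is an event $E_a\subseteq K$ with $\Pr[E_a]\geq\eta$ that depends only on the coordinates $i$ with $a_i=1$.
\item For each $b\in B$ there is an event $E_b\subseteq\Omega\setminus K$ with $\Pr[E_b]\geq\eta$ that depends only on the coordinates $i$ with $b_i=0$.
\end{compactitem}
\end{definition}

The existence of these events already implies $a\not\leq b$, since otherwise $E_a$ and $E_b$ would be independent. A certified pair stays certified when we close $A$ upwards and $B$ downwards.

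\begin{example}\label{ex:variable}
The pair $(\{z:z_i=1\},\{z:z_i=0\})$ is $\frac12$-certified by a fair coin in coordinate $i$. The pairs $(\Bool^m,\emptyset)$ and $(\emptyset,\Bool^m)$, which belong to the two constants, are $1$-certified.
\end{example}

\begin{definition}\label{def:decomp}
A \emph{decomposition} of size $N$ of a pair $(A,B)$ is a binary tree $\Theta$ of $\wedge$ and $\vee$ gates whose $N$ leaves $v$ are labeled with $\frac1{2N}$-certified pairs $(A_v,B_v)$, such that:
\begin{compactitem}
\item for $a\in A$, the tree evaluates to $1$ when exactly the leaves with $a\in A_v$ are set to $1$;
\item for $b\in B$, the tree evaluates to $0$ when exactly the leaves with $b\in B_v$ are set to $0$.
\end{compactitem}
\end{definition}

If we replace each leaf by a formula that separates its pair, we obtain a formula that separates $(A,B)$.

\begin{theorem}\label{thm:decomp}
Let $m,n\geq2$. Let $\cP$ be a nontrivial pair on $m$ variables, and let $\cG_1,\dots,\cG_m$ be nontrivial pairs on $n$ variables with $\size^+(\cG_i)\geq L$ and $\depth^+(\cG_i)\geq D$. Let $F$ be a monotone formula that separates $\cP\diamond(\cG_i)$. Then $\cP$ has a decomposition of size at most $(mn)^C\size(F)/L$, and a decomposition of depth at most $\depth(F)-D+C\log(mn)$.
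\end{theorem}

We prove this in Section~\ref{sec:proofs}. First we record a basic property of certified pairs: the answers to their game can be located with a small amount of weight.

\begin{lemma}\label{lem:weights}
Let $(A,B)$ be $\eta$-certified. There are weight vectors $w^x\in\mathbb R_{\geq0}^m$ for $x\in A\cup B$, each of total weight at most $\log(1/\eta)$, with the following properties. For $a\in A$ and $b\in B$, the vector $w^a$ is supported on the ones of $a$, the vector $w^b$ is supported on the zeros of $b$, and the set $U=\{i:a_i=1,\ b_i=0\}$ satisfies
\[
\sum_{i\in U}w^a_i\geq1\quad\text{or}\quad\sum_{i\in U}w^b_i\geq1 .
\]
\end{lemma}
\begin{proof}
Let $\omega$ be a random point of $\Omega$ conditioned on $E_x$. Let $w^x_i$ be the expected relative entropy of the law of $\omega_i$ given $\omega_1,\dots,\omega_{i-1}$ with respect to the measure of $\Omega_i$. By the chain rule, these weights sum to $\log(1/\Pr[E_x])$. A weight vanishes if $E_x$ does not depend on its coordinate.

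Relative entropy is convex, so conditioning only on the earlier coordinates in $U$ does not increase the $i$th term. By the chain rule again, $\sum_{i\in U}w^x_i$ is at least the relative entropy of $\omega_U$. This is at least $\log(1/\pi_x)$, where $\pi_x$ is the probability of the projection of $E_x$ to $U$.

The projections of $E_a$ and $E_b$ to $U$ are disjoint. Otherwise take points of $E_a$ and $E_b$ that agree on $U$. Using the first point on the ones of $a$ and the second point elsewhere gives a point of $E_a\cap E_b=\emptyset$. Hence $\pi_a\leq\frac12$ or $\pi_b\leq\frac12$.
\end{proof}

\section{Composition through the Tribes Function}\label{sec:gadget}

A random row and a random column of a grid meet in a cell that neither player can predict. This cell is therefore unlikely to carry much weight. The next lemma turns this observation into an exponential tail bound, in the manner of H{\aa}stad's switching lemma \cite{Has86}. Hiding the relevant coordinate in a gadget is also the idea behind lifting theorems \cite{RM99}.

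\begin{lemma}\label{lem:switch}
Let $\cP$ be a pair on $m$ variables, let $\kappa\geq128m^6$, and let $\Theta$ be a decomposition of $\cP\diamond\cR_\kappa$ of size $N$ and depth $t$. Then
\[
\size^+(\cP)\leq2N\qquad\text{and}\qquad\depth^+(\cP)\leq t+\frac{2(t+1)}{\log(2m)} .
\]
\end{lemma}
\begin{proof}
If $N>m2^m$, then $t\geq m+\lceil\log m\rceil$ and the DNF gives both bounds. So assume $N\leq m2^m$, which gives $\log(2N)\leq2m$.

For each $i\in[m]$ choose a row $p_i$ and a column $q_i$ of the $i$th grid, all uniformly and independently. Let $e_i=(i,p_i,q_i)$. For $z\in\Bool^m$, let $\sigma(z)$ be $1$ exactly on the chosen rows of the grids with $z_i=1$. Let $\tau(z)$ be $0$ exactly on the chosen columns of the grids with $z_i=0$. Both maps are monotone. The map $\sigma$ sends the first set of $\cP$ into the first set of $\cP\diamond\cR_\kappa$, and $\tau$ does the same for the second sets.

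Fix a leaf $v$ of $\Theta$. We may assume that $A_v$ is closed upwards and $B_v$ downwards. Then the same holds for $\hat A=\sigma^{-1}(A_v)$ and $\hat B=\tau^{-1}(B_v)$. We construct a monotone formula that is $1$ on $\hat A$ and $0$ on $\hat B$. Substituting these formulas for the leaves of $\Theta$ gives a formula that separates $\cP$.

For $x\in A_v\cup B_v$, let $H(x)$ be the set of coordinates of weight at least $1/m$ in the vector $w^x$ of Lemma~\ref{lem:weights}. These sets do not depend on our random choices, and $|H(x)|\leq m\log(2N)\leq2m^2$.

\emph{A decision tree.} A node of the tree is a partial assignment $\pi$ to $z$, and the root is the empty assignment. Let $\pi^1$ and $\pi^0$ be the completions of $\pi$ by ones and by zeros. If $\pi^1\notin\hat A$, the node is a leaf with value $0$. Otherwise, if $\pi^0\notin\hat B$, it is a leaf with value $1$. In the remaining case, $\sigma(\pi^1)\in A_v$ and $\tau(\pi^0)\in B_v$. The coordinates where the former is $1$ and the latter is $0$ are exactly the $e_i$ with $i$ unassigned, and there are at most $m$ of them. By Lemma~\ref{lem:weights}, some unassigned $i$ satisfies
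\begin{equation}\label{eq:heavy}
e_i\in H(\sigma(\pi^1))\qquad\text{or}\qquad e_i\in H(\tau(\pi^0)).
\end{equation}
The node queries the least such $z_i$.

Attach to a leaf its constant, and to an inner node the formula $\psi_0\vee(z_i\wedge\psi_1)$, where $\psi_0$ and $\psi_1$ belong to its children. We claim that the formula at $\pi$ accepts the members of $\hat A$ that extend $\pi$ and rejects the members of $\hat B$ that extend $\pi$. At a leaf this follows from the closure properties. At an inner node it follows by induction. The only case to check is $b\in\hat B$ with $b_i=1$, where we need $\psi_0(b)=0$. This holds because $\psi_0$ does not read $z_i$ and $\hat B$ is closed downwards. The size of the final formula is the number of nodes of the tree, and its depth is at most twice the depth of the tree.

\emph{The number of nodes.} Describe a node at depth $j$ by listing, for each of its $j$ steps, the queried index, the answer, and an alternative in \eqref{eq:heavy} that holds. There are at most $(4m)^j$ such lists. Fix one. It determines the partial assignment $\pi$ at every step, and its indices are distinct.

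Suppose that the first alternative occurs in at least $j/2$ steps, and condition on $p_1,\dots,p_m$. This fixes $\sigma(\pi^1)$ at every step. The event $e_i\in H(\sigma(\pi^1))$ now depends only on $q_i$ and has probability at most $2m^2/\kappa\leq1/(64m^4)$. These events are independent, so the list describes a node with probability at most $(8m^2)^{-j}$. If the second alternative is the more frequent one, we condition on $q_1,\dots,q_m$ and get the same bound. Hence the expected number of nodes at depth $j$ is at most $(2m)^{-j}$.

Each of the $N$ trees thus has at most $2$ nodes in expectation, which proves the size bound. For $j=\lceil\log(2N)/\log(2m)\rceil$, the expected total number of nodes at depth $j$ is at most $\frac12$. So for some choice all trees have depth at most $j-1\leq(t+1)/\log(2m)$, which proves the depth bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
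Hazard-free formulas composed on disjoint blocks of variables are hazard-free, because the blocks can be resolved independently. The defining formula of $\TR_k$ is hazard-free and has $k^2$ leaves. This gives the upper bound.

For the lower bounds let $\kappa=k/2\geq128(2m)^6$, and let $F$ be a hazard-free formula for $f\diamond\TR_k\diamond g$. By Lemma~\ref{lem:embed}(b) and Theorem~\ref{thm:decomp}, the pair $\cH(f)\diamond\cR_\kappa$ has a decomposition of size
\[
N\leq(kn)^{O(1)}\,\size(F)/\size^\un(g)
\]
and a decomposition of depth $t\leq\depth(F)-\depth^\un(g)+O(\log(kn))$. We apply Lemma~\ref{lem:switch} to $\cH(f)$, which has $2m$ variables. The first decomposition gives $\size^\un(f)\leq2N$. For the second, either $t\geq\depth^\un(f)$, or $t+1\leq\depth^\un(f)$ and the lemma gives $t\geq(1-2/\log(4m))\depth^\un(f)$.

If $f$ and $g$ are monotone, then so is $f\diamond\TR_k\diamond g$, and the hazard-free measures equal the monotone ones \cite{IKL19,IKS23}.
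\end{proof}

Write $h^{\diamond t}$ for the $t$-fold composition of $h$ with itself.

\begin{corollary}\label{cor:iterate}
Let $f$ be a non-constant function on $m\geq2$ bits and $h=f\diamond\TR_k$ with $k=2^{14}m^6$. Then for all $t\geq1$,
\[
\log\size^\un(h^{\diamond t})=t\log\size^\un(f)\pm O(t^2\log m).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:gadget} inductively with $g=h^{\diamond(t-1)}$, which has $m^{O(t)}$ variables.
\end{proof}

\section{Composition without a Gadget}\label{sec:plain}

We now bound the complexity of certified pairs in three models.

\subsection{Randomized protocols and monotone formulas}

\begin{lemma}\label{lem:random}
If $\cP$ is $\eta$-certified, $\eta\leq\frac12$, then $\rcc(\cP)=O(\log(1/\eta)\log m)$.
\end{lemma}
\begin{proof}
Each player sends $\lceil2\log(1/\eta)\rceil$ independent coordinates, drawn with probabilities proportional to the weights of Lemma~\ref{lem:weights}. A player whose weights all vanish sends nothing. For one of the players, each sample is a valid answer with probability at least $1/\log(1/\eta)$, and the other player can recognize and announce it. The protocol fails with probability at most $e^{-2}<1/3$.
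\end{proof}

The repair sets in the next proof resemble the fragments used by Park and Pham \cite{PP24}.

\begin{lemma}\label{lem:monotone}
If $\cP$ is $\eta$-certified and $r=\sqrt{2m\ln(2/\eta)}$, then $\size^+(\cP)\leq(m/\eta)^{O(1)}\sum_{j\leq r}\binom mj$.
\end{lemma}
\begin{proof}
Call $U\subseteq[m]$ a \emph{repair set} for $\omega\in\Omega$ if $|U|\leq r$ and some point of $K$ agrees with $\omega$ outside $U$. Let $h_\omega(z)=\bigvee_U\bigwedge_{i\in U}z_i$, where $U$ ranges over the repair sets for $\omega$.

If $\omega\in E_b$, then changing coordinates with $b_i=1$ does not leave $E_b$, so $h_\omega(b)=0$. Hence $\E h_\omega(b)\leq1-\eta$.

Let $\phi(\omega)$ be the Hamming distance from $\omega$ to $E_a$. A nearest point differs from $\omega$ only in coordinates with $a_i=1$, so $\phi(\omega)\leq r$ implies $h_\omega(a)=1$. Since $\Pr[\phi=0]\geq\eta$, McDiarmid's inequality gives $\E\phi\leq r/2$. A second application gives $\Pr[\phi>r]\leq\eta/2$. Hence $\E h_\omega(a)\geq1-\eta/2$, and Lemma~\ref{lem:amplify} completes the proof.
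\end{proof}

\subsection{Formulas with negations}

Lemma~\ref{lem:monotone} is weak when $\log(1/\eta)$ is much smaller than $m$. With negations we can do much better.

\begin{proposition}\label{prop:boolean}
If $\cP$ is $\eta$-certified and $m\geq2$, then $\size(\cP)\leq m^{O(\log(2/\eta))}$.
\end{proposition}

The proof is a recursion whose step is the following lemma. There the event $K$ may depend on the input, but the probabilities are constant. The operator argument is a form of the effective spectral gap lemma from quantum query complexity \cite{LMRSS11}.

\begin{lemma}\label{lem:gate}
Let $(A,B)$ be a pair on $M\geq2$ variables. For each $\omega$ in the uniform space $\Bool^M$, let $H_\omega$ be a formula of size at most $s$. Put $K_z=\{\omega:H_\omega(z)=1\}$. Suppose that:
\begin{compactitem}
\item for $a\in A$, the set $K_a$ contains an event of probability at least $\frac1{16}$ that depends only on the ones of $a$;
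\item for $b\in B$, the complement of $K_b$ contains an event of probability at least $\frac1{16}$ that depends only on the zeros of $b$.
\end{compactitem}
Then $\size((A,B))\leq M^{O(1)}s$.
\end{lemma}
\begin{proof}
We work with real functions on $\Bool^M$ and the inner product $\langle\phi,\psi\rangle=\E[\phi\psi]$. Let $\mathsf E_j$ be the conditional expectation given the first $j$ bits, and let $\mathsf D_j=\mathsf E_j-\mathsf E_{j-1}$. The operators $\mathsf E_0,\mathsf D_1,\dots,\mathsf D_M$ are mutually orthogonal projections that sum to the identity. Moreover, $\mathsf D_j\phi=0$ if $\phi$ does not depend on bit $j$. Let $\Pi_z$ be multiplication by the indicator of $K_z$. With $t=512$ define
\[
R_z=\mathsf E_0+\sum_{j=1}^Mz_j\mathsf D_j,\qquad W(z)=\langle1,(R_z\Pi_zR_z)^t\,1\rangle .
\]

For $a\in A$, let $\phi$ be the indicator of the given event divided by its probability. Then $\langle1,\phi\rangle=1$, $\|\phi\|^2\leq16$, and $R_a\phi=\Pi_a\phi=\phi$. So $\phi$ is an eigenvector with eigenvalue $1$ of the positive semidefinite operator $R_a\Pi_aR_a$. This gives $W(a)\geq\langle1,\phi\rangle^2/\|\phi\|^2\geq\frac1{16}$.

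For $b\in B$, define $\phi$ in the same way. Now $R_b\phi=1$ and $\Pi_b\phi=0$. Let $J=R_b(I-\Pi_b)$, so that $J\phi=1$ and $\|J\|\leq1$. On the range of $R_b$, which contains $1$, we have $R_b\Pi_bR_b=I-JJ^*$. Therefore
\[
W(b)=\langle J\phi,(I-JJ^*)^tJ\phi\rangle=\langle\phi,J^*J(I-J^*J)^t\phi\rangle\leq16\max_{0\leq x\leq1}x(1-x)^t\leq\frac{16}{t}=\frac1{32}.
\]

It remains to estimate $W$ by a random formula. With $z_0=1$ and $z_{M+1}=0$ we have $R_z=\sum_{j=0}^M(z_j-z_{j+1})\mathsf E_j$. Since $R_z1=1$ and $R_z^2=R_z$, we also have $W(z)=\langle1,\Pi_z(R_z\Pi_z)^{t-1}1\rangle$. Choose $j_1,\dots,j_{t-1}\in\{0,\dots,M\}$ and $\omega^1$ uniformly and independently. Obtain $\omega^{l+1}$ from $\omega^l$ by keeping the first $j_l$ bits and resampling the others. Expanding the product gives
\[
W(z)=(M+1)^{t-1}\,\E\,\xi(z),\qquad\xi(z)=\prod_{l=1}^{t-1}(z_{j_l}-z_{j_l+1})\prod_{l=1}^tH_{\omega^l}(z)\in\{-1,0,1\}.
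\]
As $t$ is a constant, the predicates $\xi(z)=1$ and $\xi(z)\neq-1$ have formulas of size $O(s)$. Let $h$ be one of these two formulas, chosen by a fair coin. Then $\E h(z)=(1+\E\xi(z))/2$, so $\E h(a)-\E h(b)\geq(M+1)^{1-t}/64$. Now apply Lemma~\ref{lem:amplify}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boolean}]
We may assume $\log(1/\eta)\leq m$, since otherwise the DNF is small enough.

\emph{Passing to uniform bits.} Let $\ell=\lceil\log(4m^2/\eta^2)\rceil$. Replace each $\Omega_i$ by the uniform distribution on a list of $2^\ell$ independent samples from $\Omega_i$. The new probability of an event has the old one as its mean, and changing one sample changes it by at most $2^{-\ell}$. So it drops by $\eta/2$ or more with probability at most $\exp(-2^\ell\eta^2/(2m))\leq e^{-2m}$. There are at most $2^m$ events $E_x$, so some choice keeps all their probabilities at least $\eta/2$. Index each list by $\ell$ bits and repeat each input variable $\ell$ times. We obtain a pair on $M=m\ell=O(m^2)$ variables that is $\frac\eta2$-certified over the uniform space $\Bool^M$. It suffices to separate this pair.

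\emph{The recursion.} Consider pairs $(A,B)$ with events as in Definition~\ref{def:cert} over the uniform space $\Bool^M$, where $\Pr[E_a]\geq\alpha$ for all $a\in A$ and $\Pr[E_b]\geq\beta$ for all $b\in B$. Let $\Lambda(\lambda)$ be the largest size of such a pair over all $\alpha,\beta>0$ with $\alpha\beta\geq2^{-\lambda}$. We have $\Lambda(-1)=1$, because then $A$ or $B$ is empty. We show that
\begin{equation}\label{eq:recursion}
\Lambda(\lambda)\leq M^{O(1)}\Lambda(\lambda-1).
\end{equation}
Applying this up to $\lambda=\lceil2\log(2/\eta)\rceil$ proves the proposition.

For a prefix $y$ of a point of $\Bool^M$, let $p_x(y)=\Pr[E_x\mid y]$. Substituting $y$ into $K$ and into all events gives events of the same kind, with probabilities $p_x(y)$. Hence there are formulas $U_y$ and $V_y$ of size at most $\Lambda(\lambda-1)$ such that
\begin{align*}
U_y&\text{ separates }\bigl(\{a\in A:p_a(y)\geq4\alpha\},\ \{b\in B:p_b(y)\geq\beta/2\}\bigr),\\
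V_y&\text{ separates }\bigl(\{a\in A:p_a(y)\geq\alpha/2\},\ \{b\in B:p_b(y)\geq4\beta\}\bigr).
\end{align*}
For $\omega\in\Bool^M$ with prefixes $y_0,\dots,y_M$, let
\[
H_\omega=U_{y_0}\vee\Bigl(V_{y_0}\wedge\Bigl(U_{y_1}\vee\bigl(V_{y_1}\wedge\cdots\bigl(U_{y_M}\vee(V_{y_M}\wedge[\omega\in K])\bigr)\cdots\bigr)\Bigr)\Bigr).
\]
This formula has size $O(M\Lambda(\lambda-1))$. We verify the hypotheses of Lemma~\ref{lem:gate}.

Let $a\in A$. Let $\theta$ be the first $j$ with $p_a(y_j)\notin[\alpha/2,4\alpha)$, and let $\theta=M$ if there is none. The event $E^*=\{p_a(y_\theta)\geq\alpha/2\}$ depends only on the ones of $a$, because every $p_a(y_j)$ does. On $E^*$ we have $V_{y_j}(a)=1$ for all $j\leq\theta$. In addition, either $U_{y_\theta}(a)=1$, or $\theta=M$ and $\omega\in E_a\subseteq K$. So $H_\omega(a)=1$ on $E^*$.

If $p_a(y_0)\geq4\alpha$, then $E^*$ is the whole space. Otherwise $p_a(y_\theta)<8\alpha$, since revealing a fair bit at most doubles a conditional probability. The sequence $p_a(y_j)$ is a martingale, so
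\[
\alpha\leq\E\,p_a(y_\theta)\leq8\alpha\Pr[E^*]+\alpha/2 .
\]
In both cases $\Pr[E^*]\geq\frac1{16}$.

For $b\in B$, define $\theta$ and $E^*$ with $p_b$ and $\beta$. On $E^*$ we have $U_{y_j}(b)=0$ for all $j\leq\theta$. In addition, either $V_{y_\theta}(b)=0$, or $\theta=M$ and $\omega\notin K$. So $H_\omega(b)=0$ on $E^*$, and $\Pr[E^*]\geq\frac1{16}$ as before. Lemma~\ref{lem:gate} now gives \eqref{eq:recursion}.
\end{proof}

\subsection{The lower bounds}

\begin{proposition}\label{prop:collect}
If a pair $\cP$ on $m\geq2$ variables has a decomposition of size $N$, then
\[
\log(2mN)\geq c\cdot\max\Bigl\{\frac{\depth(\cP)}{\log m},\ \frac{\rcc(\cP)}{\log m},\ \varphi_m(\depth^+(\cP))\Bigr\}.
\]
\end{proposition}
\begin{proof}
Let $w=\log(2mN)$. Substituting the formulas of Proposition~\ref{prop:boolean} into the decomposition and balancing gives $\depth(\cP)=O(w\log m)$.

Playing the monotone game on a balanced version of the tree, the players find a leaf $v$ with $a\in A_v$ and $b\in B_v$ using $O(w)$ bits. Lemma~\ref{lem:random} then gives $\rcc(\cP)=O(w\log m)$.

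Finally, let $\ell=\depth^+(\cP)\leq2m$ and $x=w/m$. If $\ell=0$ or $x\geq1$, the third bound is clear. Otherwise Lemma~\ref{lem:monotone}, the estimate $\sum_{j\leq r}\binom mj\leq(em/r)^r$ for $r\leq m$, and balancing give
\[
\ell/m=O\bigl(\sqrt x\,\log(2/x)\bigr).
\]
In particular $\ell/m=O(x^{1/3})$, so $\log(2/x)=O(\log(2+m/\ell))$. Inserting this into the last display gives $w=\Omega(\varphi_m(\ell))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:plain} and~\ref{thm:strong}]
Let $F$ be a hazard-free formula for $f\diamond g$, with $f$ monotone. By Lemma~\ref{lem:embed}(a) and Theorem~\ref{thm:decomp}, the pair $(f^{-1}(1),f^{-1}(0))$ has decompositions whose sizes $N$ satisfy
\[
\log N\leq\depth(F)-\depth^\un(g)+O(\log(mn))
\quad\text{and}\quad
\log N\leq\log\frac{\size(F)}{\size^\un(g)}+O(\log(mn)),
\]
respectively. Proposition~\ref{prop:collect} gives Theorem~\ref{thm:plain}. For Theorem~\ref{thm:strong} we use Lemma~\ref{lem:embed}(c) instead. The outer pair $\cB(f)$ has $2m$ variables, its depth and its monotone depth are both $\depth(f)$, and $\varphi_{2m}=\Theta(\varphi_m)$.
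\end{proof}

\begin{corollary}\label{cor:almostall}
For almost all monotone $f$ on $m$ bits and every non-constant $g$ on $n$ bits,
\[
\depth^\un(f\diamond g)\geq\depth^\un(g)+cm-C\log n .
\]
Moreover, $\depth^+(f^{\diamond t})=\Omega(tm)$ for all $t\leq cm/\log m$.
\end{corollary}
\begin{proof}
There are at least $2^{\binom m{\lfloor m/2\rfloor}}$ monotone functions and $m^{O(s)}$ formulas of size at most $s$. So almost all monotone $f$ have $\depth^+(f)\geq m/2$ and hence $\gamma(f)\geq m/16$. Apply Theorem~\ref{thm:plain}, and iterate it with $g=f^{\diamond(t-1)}$ and $n=m^{t-1}$.
\end{proof}

\begin{remark}
We do not know whether every $\eta$-certified pair has monotone formulas of size $(m/\eta)^{O(1)}$. By Theorem~\ref{thm:decomp}, this would give the gadget-free monotone KRW conjecture for all functions, up to a constant factor in the outer term.
\end{remark}

\section{Proof of the Decomposition Theorem}\label{sec:proofs}

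We prove the two parts of Theorem~\ref{thm:decomp} together. Write $\cP=(A,B)$ and $\cG_i=(A_i,B_i)$. For a sufficiently large absolute constant $C_1$, put
\[
\varepsilon=\frac1{2m},\qquad s=\frac L{(mn)^{C_1}},\qquad d=\lfloor D-C_1\log(mn)\rfloor .
\]
For the size part, call a monotone formula \emph{small} if its size is at most $s$. For the depth part, call it small if its depth is at most $d$. Substituting constants for variables keeps a formula small. In the three lemmas below we assume $s\geq1$ or $d\geq0$, respectively.

\begin{lemma}\label{lem:hardcore}
For each $i$ there are distributions $\mu_i$ on $A_i$ and $\nu_i$ on $B_i$ such that every small formula $h$ on $n$ variables satisfies
\[
\E_{\mu_i}h\leq\E_{\nu_i}h+\varepsilon\,h(\top).
\]
\end{lemma}
\begin{proof}
Consider the zero-sum game in which one player picks a small $h$, the other picks $(x,y)\in A_i\times B_i$, and the first player receives $h(x)-h(y)$. If its value exceeded $\varepsilon$, then Lemma~\ref{lem:amplify} would give $\size^+(\cG_i)<L$ or $\depth^+(\cG_i)<D$, respectively, by the choice of $C_1$. So by the minimax theorem, some distribution on $A_i\times B_i$ keeps the expected payoff of every small $h$ at most $\varepsilon$. Let $\mu_i$ and $\nu_i$ be its marginals. This proves the inequality when $h(\top)=1$. If $h(\top)=0$, then $h$ is identically $0$ by monotonicity.
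\end{proof}

The factor $h(\top)$ makes the error multiplicative. Let $\Omega_i=B_i\cup\{\top\}$ carry the probability measure $\rho_i=(\nu_i+\varepsilon\delta_\top)/(1+\varepsilon)$, where $\delta_\top$ is the point mass at $\top$. Then
\begin{equation}\label{eq:dominate}
\E_{\mu_i}h\leq(1+\varepsilon)\,\E_{\rho_i}h\ \text{ for all small }h,\qquad\text{and}\qquad\nu_i\leq(1+\varepsilon)\rho_i\ \text{ pointwise}.
\end{equation}

For $z\in\Bool^m$ we define two random matrices with independent rows. The $i$th row of $X^z$ is drawn from $\mu_i$ if $z_i=1$, and is $\bot$ otherwise. The $i$th row of $Y^z$ is drawn from $\nu_i$ if $z_i=0$, and is $\top$ otherwise. For a formula $\Phi$ on $m\times n$ matrices, let
\[
P_\Phi(z)=\Pr[\Phi(X^z)=1],\qquad Q_\Phi(z)=\Pr[\Phi(Y^z)=0].
\]

\begin{lemma}\label{lem:small}
If $\Phi$ is small and $\eta>0$, then $(\{z:P_\Phi(z)\geq\eta\},\{z:Q_\Phi(z)\geq\eta\})$ is an $e^{-1/2}\eta$-certified pair.
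\end{lemma}
\begin{proof}
Let $\Omega=\prod_i\Omega_i$ and $K=\{\omega\in\Omega:\Phi(\omega)=1\}$. For $a$ in the first set, let $E_a$ be the event that $\Phi$ accepts $\omega$ after the rows with $a_i=0$ are replaced by $\bot$. For $b$ in the second set, let $E_b$ be the event that $\Phi$ rejects $\omega$ after the rows with $b_i=1$ are replaced by $\top$. These events depend only on the permitted coordinates. By monotonicity, $E_a\subseteq K$ and $E_b\cap K=\emptyset$.

In $X^a$, change the distribution of the rows with $a_i=1$ from $\mu_i$ to $\rho_i$, one row at a time. For every fixing of the other rows, $\Phi$ is a small formula in row $i$. So by \eqref{eq:dominate}, each step divides the acceptance probability by at most $1+\varepsilon$. Hence $\Pr[E_a]\geq(1+\varepsilon)^{-m}P_\Phi(a)$. The pointwise bound in \eqref{eq:dominate} gives $\Pr[E_b]\geq(1+\varepsilon)^{-m}Q_\Phi(b)$. Finally, $(1+\varepsilon)^{-m}\geq e^{-1/2}$.
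\end{proof}

For $a\in A$ and $b\in B$, the matrices $X^a$ and $Y^b$ always lie in the first and the second set of $\cP\diamond(\cG_i)$, so $P_F(a)=Q_F(b)=1$. Consequently \emph{$F$ is not small}. Otherwise Lemma~\ref{lem:small} would produce two disjoint events of probability at least $e^{-1/2}>\frac12$.

Next we c ut $F$ into small pieces. For size, this is a monotone version of a standard decomposition \cite{IMZ19,Tal14}.

\begin{lemma}\label{lem:cut}
The formula $F$ is equivalent to a tree $\Theta$ of $\wedge$ and $\vee$ gates with small formulas $\Phi_v$ at its leaves. In the size part, $\Theta$ has at most $10\,\size(F)/s$ leaves. In the depth part, $\Theta$ has depth at most $\depth(F)-d$.
\end{lemma}
\begin{proof}
For depth, cut $F$ at distance $\depth(F)-d$ from the root.

For size, let $\lambda=\size(F)/s>1$, and call a gate \emph{large} if its subformula has more than $s$ leaves. Fewer than $\lambda$ large gates have no large child, because their subformulas are disjoint. Hence fewer than $\lambda$ large gates have two large children. Each remaining large gate has one large child and one small \emph{side formula}. These gates form fewer than $2\lambda$ maximal paths.

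Split each path greedily into segments whose side formulas have at most $s$ leaves in total. Two consecutive segments have more than $s$ side leaves together, so there are at most $4\lambda$ segments overall. Let $y$ be the value that enters a segment from below. By monotonicity the segment computes $\Phi^0\vee(\Phi^1\wedge y)$, where $\Phi^e$ is the segment with $y$ set to $e$. After absorbing this constant into the lowest gate, both $\Phi^0$ and $\Phi^1$ are small. Replace every segment by this expression. The resulting tree has two small formulas for each segment and two for each large gate without a large child, which is at most $10\lambda$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
First suppose that $s<1$ or $d<0$, respectively. Fix $x^i\in A_i$ and $y^i\in B_i$ for each $i$. In $F$, replace the variable $(i,j)$ by $0$ if $x^i_j=0$, by $1$ if $x^i_j=y^i_j=1$, and by $z_i$ otherwise. Row $i$ becomes $x^i$ when $z_i=1$ and $x^i\wedge y^i$ when $z_i=0$. By monotonicity, the resulting formula separates $\cP$. By Example~\ref{ex:variable} it is a decomposition. It has the size and depth of $F$, which meets the required bound in this case.

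Otherwise take $\Theta$ from Lemma~\ref{lem:cut}, and let $N$ be its number of leaves. Label the leaf $v$ with
\[
A_v=\{z:P_{\Phi_v}(z)\geq1/N\},\qquad B_v=\{z:Q_{\Phi_v}(z)\geq1/N\}.
\]
This pair is $\frac1{2N}$-certified by Lemma~\ref{lem:small}.

Let $a\in A$. Each leaf with $a\notin A_v$ accepts $X^a$ with probability less than $1/N$. By the union bound, there is an outcome of $X^a$ that all these leaves reject. The formula $F$ accepts this outcome. So $\Theta$ evaluates to $1$ on an assignment in which only leaves with $a\in A_v$ are $1$. By monotonicity, it evaluates to $1$ when all leaves with $a\in A_v$ are set to $1$.

Let $b\in B$. In the same way, some outcome of $Y^b$ is accepted by all leaves with $b\notin B_v$, while $F$ rejects it. So $\Theta$ evaluates to $0$ when exactly the leaves with $b\in B_v$ are set to $0$.

Thus $\Theta$ is a decomposition of $\cP$. Its size is at most $10(mn)^{C_1}\size(F)/L$ in the size part, and its depth is at most $\depth(F)-D+C_1\log(mn)+1$ in the depth part.
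\end{proof}

\end{document}
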